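\documentclass[aps,11pt,nofootinbib]{revtex4-1}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Horseshoes in the generalized Euler problem for every mass ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In four-dimensional Newtonian gravity, two fixed point masses attract a particle through an inverse-square potential. Numerical Poincar\'e maps for equal masses have indicated that its stable bound orbits can be chaotic. We prove that horseshoes exist at every sufficiently small negative energy. For equal masses this holds at every nonzero angular momentum that admits bound orbits. For any other mass ratio it holds throughout the range where the energy levels are compact, apart from at most a discrete set of angular momenta. As the energy tends to zero, the Hausdorff dimension of the horseshoes tends to three, the dimension of the energy level. In the compact range they accumulate on every zero-energy orbit. Consequently, the problem has no additional real-analytic constant of motion for any pair of masses.
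\end{abstract}
\maketitle

\section{Introduction}
\label{sec:1}

The motion of a particle attracted by two fixed Newtonian centers has been known to be integrable since Euler. Its integrability depends on the $1/r$ form of the potential. In four space dimensions the potential of a point mass is proportional to $1/r^2$, and one may ask what becomes of Euler's problem there.

Igata~\cite{Igata} studied this question for equal masses. He found stable circular orbits, which a single center does not have, and stable bound orbits around them. Poincar\'e maps computed at one energy and three angular momenta showed chaotic behavior, from which he inferred nonintegrability. This evidence is numerical.

The rigorous results known to us concern other regimes. Maciejewski and Przybylska~\cite{MP} used differential Galois theory to prove nonintegrability of two-center problems with power-law potentials. That method excludes complex meromorphic integrals, but does not by itself exclude real-analytic ones or produce real chaotic orbits. Bolotin and Kozlov~\cite{BK} proved chaos for planar problems with inverse-square centers at energies above the supremum of the potential. Baranzini and Canneori~\cite{BC} recently gave a coding of the two-center orbits at such energies. Soave and Terracini~\cite{ST} treated planar $N$-center problems at small negative energy, for singularities weaker than $1/r^2$. All three constructions use curves that wind around the centers. For the stable bound orbits of Ref.~\cite{Igata}, the angular momentum about the axis keeps the particle away from both centers, and there is nothing to wind around.

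In this paper we prove that these orbits are chaotic, allow arbitrary masses, and estimate the size of the chaotic set. At energy $-\eps$ we construct a horseshoe of Hausdorff dimension at least
\[
3-\frac{C}{\log\log(1/\eps)} .
\]
For equal masses the construction works at every nonzero angular momentum that admits bound orbits. For unequal masses it works in the range where the negative energy levels are compact, outside a discrete set of angular momenta. The precise statement is Theorem~\ref{thm:main}. No smallness is assumed for the masses, their ratio or their separation.

A weakly bound orbit alternates between long excursions and close encounters with the sources. Its return map is a strong twist composed with the zero-energy scattering map. This structure is familiar from homoclinic loops to saddle-centers~\cite{Lerman,MHO,GR}. We extract horseshoes from it by the anti-integrable method of Aubry and Abramovici~\cite{AA}. Large hyperbolic sets were obtained for the standard map by Duarte~\cite{Duarte}, and for three-body problems by Gorodetski and Kaloshin~\cite{GK}.

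The main task is to show that an encounter really changes the total angular momentum. For equal masses this follows from an exactly solvable variational equation. For unequal masses we have no explicit orbit to linearize about. We instead continue one orbit analytically to unphysical angular momenta, where a maximum principle controls it, until a resonance gives a contradiction. The effect of such resonances on analytic invariant manifolds is studied in another setting in Ref.~\cite{KS}.

Section~\ref{sec:2} sets up the scattering map and the return map. Section~\ref{sec:3} proves that the total angular momentum changes, and Sec.~\ref{sec:4} constructs the horseshoes. Section~\ref{sec:5} summarizes the results and their limits.

\section{Formulation}
\label{sec:2}

\subsection{Equations of motion}

Let $m_1\ge m_2>0$ be the masses multiplied by the gravitational constant, and put $M=m_1+m_2$. Place the sources on the $z$ axis at $c_1>0>c_2$, with $m_1c_1+m_2c_2=0$, and put $d=c_1-c_2$. Let $\rho$ be the distance from the axis and $Q>0$ the magnitude of the angular momentum about it. The reduced Hamiltonian is
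\begin{equation}
H=\frac{p_\rho^2+p_z^2}{2}+\frac{Q^2}{2\rho^2}-\sum_{j=1}^2\frac{m_j}{2r_j^2},
\qquad r_j^2=\rho^2+(z-c_j)^2 .
\end{equation}
Its value is denoted by $E$. The system of Ref.~\cite{Igata} has $m_1=m_2$.

We will use the Binet-type variables
\[
w=\frac1\rho,\qquad \xi=\frac z\rho,\qquad \xi_j=\xi-c_jw,\qquad
f_j=\frac1{1+\xi_j^2},\qquad P=m_1f_1+m_2f_2 .
\]
With the time $d\tau=dt/\rho^2$, the equations of motion and the energy are
\begin{gather}
w_{\tau\tau}+Q^2w=w\sum_j m_jf_j^2,\qquad
\xi_{\tau\tau}+Q^2\xi=w\sum_j m_jc_jf_j^2,\label{eq:binet}\\
2E=w_\tau^2+(w\xi_\tau-\xi w_\tau)^2+w^2(Q^2-P).\label{eq:energy}
\end{gather}

Two values of $Q^2$ are distinguished. If $Q^2\ge M$, then
\[
\frac{d^2}{dt^2}\frac{\rho^2}{2}=\dot\rho^2+w^2\Big(Q^2-\sum_jm_jf_j^2\Big)>0,
\]
so there is no compact invariant set. We therefore assume $Q^2<M$, except in the analytic continuation of Sec.~\ref{sec:unequal}.

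If $Q^2>m_1$ and $E\le0$, the inequality $P\ge Q^2$ bounds $\xi_1$ and $\xi_2$, and hence also $w=(\xi_2-\xi_1)/d$. For $E<0$, Eq.~\eqref{eq:energy} bounds $\rho$ from above as well. Thus in the \emph{compact range}
\[
m_1<Q^2<M
\]
all negative energy levels are compact and free of collisions. Every orbit on them is a stable bound orbit. The three examples of Ref.~\cite{Igata} lie in this range.

\subsection{Motion far from the sources}

Write $z=r\cos\theta$, $\rho=r\sin\theta$, $s=\log r$ and $p=r\dot r$. The total angular momentum $L\ge Q$ is given by $L^2=p_\theta^2+Q^2/\sin^2\theta$. Define
\begin{equation}
\zeta=\sqrt{\frac{2}{L+Q}}\,\big(-p_\theta\sin\theta+iL\cos\theta\big).
\end{equation}
Then $|\zeta|^2=2(L-Q)$, and the flow of $L^2/2$ rotates $\zeta$ with angular velocity $L$. So $\zeta\in\mathbb C$ is an analytic canonical coordinate replacing $(\theta,p_\theta)$. On the disc $\D=\{L^2<M\}$ we put
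\[
\delta(L)=\sqrt{M-L^2},\qquad \omega(L)=L/\delta(L).
\]
For a function $\Theta(L)$, let $\mathcal T[\Theta]$ be the twist $\zeta\mapsto e^{i\Theta(L)}\zeta$.

On the level $E=-\eps\le0$ we have
\begin{equation}
p^2=\delta^2-2\eps e^{2s}+R,\qquad R=\sum_j\frac{m_jr^2}{r_j^2}-M=O(e^{-2s}).
\label{eq:p}
\end{equation}
The term of order $e^{-s}$ is absent because the origin is the center of mass.

Fix a closed disc $\D_1=\{L\le L_1\}\subset\D$ and a number $r_*>0$ with $2r_*<\delta(L_1)$. Put $s_\eps=\log(r_*/\sqrt\eps)$, which is infinite when $\eps=0$. For $s\le s_\eps$ define
\begin{equation}
p_0=\sqrt{\delta^2-2\eps e^{2s}},\qquad
\gamma=\omega\Big(s+\log\frac{2\delta}{\delta+p_0}\Big),\qquad
\zeta^\pm=e^{\mp i\gamma}\zeta .
\label{eq:gamma}
\end{equation}
The upper sign is used where $p>0$ and the lower sign where $p<0$.

Let $s_*$ be large. For $s_*\le s\le s_\eps$ and $\zeta$ near $\D_1$, we can use $s$ as time, and $\zeta$ then has the Hamiltonian $-p$. Since $\partial_s\gamma=L/p_0=-\partial_Lp_0$, the variable $\zeta^\pm$ has the Hamiltonian $\mp(|p|-p_0)$. The function $\gamma$ and its $L$-derivatives are $O(s)$. Hence, uniformly in $\eps$,
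\begin{equation}
\big|\partial_{\zeta^\pm}^{\,n}(|p|-p_0)\big|\le C_n\,s^ne^{-2s}\qquad(n\ge0),
\label{eq:decay}
\end{equation}
where $\partial^{\,n}$ is any real derivative of order $n$.

The right-hand side is integrable in $s$. At $\eps=0$, therefore, $\zeta^\pm$ has a limit as $s\to\infty$, and the map from $s_*$ to $\infty$ is $C^1$-close to the identity. Each point of $\D$ is thus the incoming limit of exactly one zero-energy orbit, and the outgoing limit of exactly one.

This correspondence is analytic in the point and in $Q$. Indeed, in a complex neighborhood where $|\im\omega|<1/4$ we have $\cos\theta=O(e^{s/4})$ and $R=O(e^{-3s/2})$, so the limit is uniform there.

Let $\mathcal D\subset\D$ be the set of incoming limits whose orbits avoid collision and have an outgoing limit in $\D$. The \emph{scattering map}
\[
S:\mathcal D\to\D
\]
sends the incoming limit to the outgoing one. The part of the orbit between the two distant stretches takes finite time. Hence $\mathcal D$ is open, and $S$ is injective, area preserving, and analytic in $(\zeta,Q)$. Time reversal acts by $J\zeta=-\bar\zeta$, so
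\begin{equation}
S\circ J\circ S=J .
\label{eq:rev}
\end{equation}

\begin{lemma}\label{lem:return}
Let $K\subset\mathcal D$ be compact, and choose $\D_1$ with $K\cup S(K)$ in its interior. Use $\zeta^-$ as the coordinate on the section $\{H=-\eps,\ s=s_\eps,\ p<0\}$. For small $\eps>0$ the return map is defined near $K$, preserves area, and has the form
\begin{equation}
T_\eps=\mathcal T[\Theta]\circ S_\eps,\qquad
\Theta(L)=\omega(L)\log\frac{2\delta(L)^2}{\eps},
\label{eq:return}
\end{equation}
where $S_\eps\to S$ in $C^2$ as $\eps\to0$. The return time is $O(1/\eps)$.
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:decay} and dominated convergence, the maps of $\zeta^\pm$ between $s_*$ and $s_\eps$ converge in $C^2$ to the zero-energy maps between $s_*$ and $\infty$. The passage from the incoming to the outgoing crossing of $s=s_*$ takes bounded time and depends smoothly on $\eps$. So the map from $\zeta^-$ at $s_\eps$ to $\zeta^+$ at $s_\eps$ converges to $S$. This part of the orbit takes time $\int r^2ds/|p|=O(1/\eps)$.

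For the rest of the orbit, multiply lengths by $\sqrt\eps$ and time by $\eps$. The energy becomes $-1$. In the region $r\ge r_*$ the system is then a smooth $O(\eps)$ perturbation of the one-center problem. In that problem the orbit returns transversally to $r=r_*$ in bounded time, and $\zeta$ turns through the angle $2\vartheta$, where
\[
\vartheta=\omega\log\frac{\delta+p_0}{\sqrt2\,r_*},\qquad p_0=\sqrt{\delta^2-2r_*^2}.
\]
The map from $\zeta^+$ to $\zeta^-$ is therefore
\[
\mathcal T[\gamma+2\vartheta]\circ(\mathrm{id}+O(\eps))\circ\mathcal T[\gamma]
=\mathcal T[2\gamma+2\vartheta]\circ(\mathrm{id}+o(1)).
\]
The error is $o(1)$ in $C^2$ because conjugation by $\mathcal T[\gamma]$ costs only powers of $\log(1/\eps)$. Finally, $2\gamma+2\vartheta=\Theta$ at $s=s_\eps$.
\end{proof}

\subsection{Escape at zero energy}

\begin{lemma}\label{lem:escape}
In the compact range, every zero-energy orbit has incoming and outgoing limits in $\D$. In particular, $\mathcal D=\D$. The function $Y=(r_1^{m_1}r_2^{m_2})^{2/M}$ has exactly one critical point along each such orbit.
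\end{lemma}

\begin{proof}
At $E=0$ the equations of motion give
\[
\frac{d^2}{dt^2}\frac{r_1^2}{2}=\frac{m_2d\,(z-c_2)}{r_2^4},\qquad
\frac{d^2}{dt^2}\frac{r_2^2}{2}=-\frac{m_1d\,(z-c_1)}{r_1^4}.
\]
Put $\nu=(\dot z+i\dot\rho)/w$, $\Pi=(\xi_1+i)(\xi_2+i)$ and $X=\sum_jm_j/(\xi_j+i)$. Then $|\nu|^2=P-Q^2$ and $\dot r_j/r_j=w^2\re[\nu/(\xi_j+i)]$. It follows that
\begin{align}
\dot Y&=\frac2M\,Yw^2\re(\nu X),\label{eq:Y1}\\
\ddot Y&=\frac{2m_1m_2d^2}{M}\,Yw^6
\Big[f_1^2f_2^2(1-\xi_1\xi_2)-\frac2M\Big(\re\frac\nu\Pi\Big)^2\Big].\label{eq:Y2}
\end{align}
Suppose that $\re(\nu X)=0$. Since $\im(X\Pi)=M$, we have $|\re(\nu/\Pi)|=M|\nu|f_1f_2/|X|$. The bracket then equals $f_1^2f_2^2\Delta/|X|^2$, where
\[
\Delta=(1-\xi_1\xi_2)|X|^2-2M(P-Q^2).
\]
The identity $|X|^2=m_1^2f_1+m_2^2f_2+2m_1m_2f_1f_2(1+\xi_1\xi_2)$ gives
\begin{align*}
\Delta&=M(2Q^2-M)+(\xi_1-\xi_2)(m_1^2\xi_1f_1-m_2^2\xi_2f_2)\\
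&=2M(Q^2-m_1)+m_2^2(\xi_1-\xi_2)^2(1-\xi_1\xi_2)f_1f_2
+(m_1^2-m_2^2)(1+2\xi_1^2-\xi_1\xi_2)f_1 .
\end{align*}
The inequality $P>m_1\ge m_2$ implies $f_1+f_2>1$, which is equivalent to $|\xi_1\xi_2|<1$. Hence $\Delta>0$.

The variables $(\xi_1,\xi_2,\nu)$ range over a bounded set with compact closure, on which $Yw^2$ is continuous and positive. So there is $c>0$ such that
\[
|\dot Y|\le c\quad\Longrightarrow\quad\ddot Y\ge cY^{-2}.
\]
Also, $Y$ has a positive lower bound. If $\dot Y\le0$ held for all large $t$, then $Y$ would be bounded and $\dot Y$ could not remain below $-c$. Once in $[-c,0]$, it would increase at a rate bounded away from zero, a contradiction. Thus $\dot Y$ becomes positive, and afterwards stays above a positive constant. The same holds in reversed time. All critical points of $Y$ are strict minima, so there is exactly one.

For large $r$ we have $Y=r^2+O(1)$ and $\dot Y=2p+o(1)$. By Eq.~\eqref{eq:p}, $\zeta$ eventually stays in a compact subset of $\D$ in each time direction. Equation~\eqref{eq:decay} then gives the two limits.
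\end{proof}

\section{Change of the total angular momentum}
\label{sec:3}

Use the polar coordinates $\zeta=\sqrt{2(L-Q)}\,e^{i\psi}$, and let $F(L,\psi)$ be the value of $L$ at $S(\zeta)$. We call $S$ \emph{nondegenerate} if $0\in\mathcal D$ and $\partial_\psi F$ does not vanish identically near $0$. By analyticity, $\partial_\psi F$ is then nonzero on an open dense subset of the component of $\mathcal D$ containing $0$.

Suppose that $0\in\mathcal D$ and $\partial_\psi F\equiv0$ near $0$. Then $S$ maps small circles about $0$ onto circles about $0$. This forces $S(0)=0$, and the radii are unchanged because area is preserved. Thus \emph{$S$ is nondegenerate whenever $S(0)\neq0$ or $DS(0)$ is not an isometry.}

We call the zero-energy orbit with incoming limit $0$ the \emph{central orbit}. In this section $\delta^2$ stands for $M-Q^2$.

\subsection{Equal masses}

\begin{proposition}\label{prop:equal}
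If $m_1=m_2$, then $S$ is nondegenerate for all $0<Q^2<M$.
\end{proposition}

\begin{proof}
Put $a=d/2$ and $y=\rho^2+a^2$. The central orbit lies in the plane $z=0$ and satisfies $\dot y^2=4(\delta^2-Ma^2/y)$. Hence
\[
y=\frac{Ma^2}{\delta^2}\cosh^2x,\qquad dx=\frac{\delta\,dt}{y}.
\]
It avoids the axis and returns to infinity, so $0\in\mathcal D$ and $S(0)=0$. Its normal variational equation is $\ddot z+M(y-4a^2)y^{-3}z=0$. With $z=\chi\cosh x$ this becomes
\begin{equation}
\frac{d^2\chi}{dx^2}+\Big(\frac{Q^2}{\delta^2}-\frac{2}{\cosh^2x}\Big)\chi=0 .
\label{eq:PT}
\end{equation}
This is the P\"oschl--Teller barrier. For $\chi''+(k^2-U\sech^2x)\chi=0$ with $U>1/4$, the ratio of the reflected to the transmitted amplitude has modulus $\cosh(\frac\pi2\sqrt{4U-1})/\sinh\pi k$; see Ref.~\cite{LL}, \S25, Problem~4. So a real solution of Eq.~\eqref{eq:PT} with complex amplitude $A$ at $-\infty$ has amplitude $\alpha A+\beta\bar A$ at $+\infty$, where $|\alpha|^2=1+|\beta|^2$ and
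\begin{equation}
|\beta|=\frac{\cosh(\pi\sqrt7/2)}{\sinh(\pi Q/\delta)}\neq0 .
\label{eq:beta}
\end{equation}
To first order, $z/r=\im\zeta/\sqrt Q$. Moreover, $r/\cosh x$ has the same limit at both ends. The moduli of the linearized limits $\zeta^\pm$ are therefore the moduli of the two amplitudes, times a common constant. Since $\alpha\beta\ne0$, the map $DS(0)$ is not an isometry.
\end{proof}

\subsection{Unequal masses}
\label{sec:unequal}

\begin{proposition}\label{prop:unequal}
Let $m_1>m_2$, and let $\mathcal E$ be the set of $Q\in(\sqrt{m_1},\sqrt M)$ for which $S(0)=0$. Then $\mathcal E$ has no accumulation point in this open interval. For every other $Q$ in the interval, $S$ is nondegenerate.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:escape}, $S(0)$ is defined and analytic in $Q$ on the whole interval. It suffices to show that it is not identically zero. Suppose that it is. The central orbit and its time reversal then have the same incoming limit, so they coincide. Hence the central orbit has a point where $\dot\rho=\dot z=0$. This point is the unique critical point of $Y$.

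Put $w=\delta W$, $\xi=\delta Z$ and $\sigma=\delta\tau$. Replace the parameter $Q$ by $k$, where
\[
k^2=-\frac{Q^2}{\delta^2},\qquad\delta^2=\frac{M}{1-k^2}.
\]
With primes denoting $d/d\sigma$, Eq.~\eqref{eq:binet} becomes
\begin{gather}
W''=W-N_W,\qquad Z''=k^2Z-N_Z,\label{eq:scaled}\\
N_W=W\sum_jm_jh(Z-c_jW),\qquad N_Z=W\sum_jm_jc_jh(Z-c_jW),\nonumber
\end{gather}
where $h(x)=x^2(2+\delta^2x^2)/(1+\delta^2x^2)^2$. This system and its first integral~\eqref{eq:energy} make sense for complex $k$. Physical values of $k$ are imaginary. We will continue the central orbit to real $k$ and reach a contradiction at $k=3$. Put $\mu_n=\sum_jm_jc_j^n$, so that
\[
\mu_1=0,\qquad\mu_2>0,\qquad \mu_3=\frac{m_1m_2(m_2-m_1)d^3}{M^2}\neq0 .
\]

\emph{Step 1: from large imaginary $k$ to large real $k$.}
Let $B$ be the space of continuous complex functions on $(-\infty,0]$ with finite norm $\|f\|=\sup e^{-\sigma}|f|$. We seek solutions near $(W_0,0)$ in $B\times B$ with $W'(0)=0$, where $W_0=\mu_2^{-1/2}\sech\sigma$. For such functions $N_W$ and $N_Z$ are $O(e^{3\sigma})$. At $\delta=0$ we have $N_W=2W(MZ^2+\mu_2W^2)$. So $\widetilde W=W-W_0$ satisfies
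\begin{equation}
-\widetilde W''+(1-6\sech^2\sigma)\widetilde W
=e^{3\sigma}\,O\big(\|\widetilde W\|^2+\|Z\|^2+|k|^{-2}\big).
\label{eq:Wtilde}
\end{equation}
The homogeneous equation has the decaying solution $\sech\sigma\tanh\sigma$, whose derivative at $0$ is nonzero, and an even solution growing like $e^{-\sigma}$. Its Green operator with $\widetilde W'(0)=0$ therefore maps functions of size $O(e^{3\sigma})$ boundedly into $B$.

For $Z$ we use two different formulas:
\begin{align}
Z(\sigma)&=-\frac1k\int_{-\infty}^\sigma\sinh k(\sigma-\sigma')\,N_Z\,d\sigma',
&&k\in\Omega_1,\label{eq:volterra}\\
Z(\sigma)&=\frac1{2k}\int_{-\infty}^0\big(e^{-k|\sigma-\sigma'|}+e^{k(\sigma+\sigma')}\big)N_Z\,d\sigma',
&&k\in\Omega_2.\label{eq:neumann}
\end{align}
Here $\Omega_1=\{|\re k|<5/2,\ \im k>k_0\}$ and $\Omega_2=\{\re k>2,\ |k|>k_0\}$. Both operators have norm $O(1/|k|)$ from functions of size $O(e^{3\sigma})$ into $B$. For large $k_0$, each formula together with Eq.~\eqref{eq:Wtilde} defines a contraction of a fixed small ball. We obtain a solution on each $\Omega_n$, holomorphic in $k$ and within $O(1/|k|)$ of $(W_0,0)$. Formula~\eqref{eq:volterra} gives $Z=O(e^{3\sigma})$. Formula~\eqref{eq:neumann} characterizes the bounded solution with $Z'(0)=0$.

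For imaginary $k$ the first solution is real, has $W>0$, and tends to zero with its derivative as $\sigma\to-\infty$. So it has $E=0$, $r\to\infty$ and $L^2=\xi_\tau^2+Q^2(1+\xi^2)\to Q^2$. It is the central orbit.

By Eq.~\eqref{eq:scaled} it extends to $\sigma=1$, with $Z=O(1/|k|)$, $Z'=O(1)$, and $W$ close to $W_0$ in $C^2[-1,1]$. On this interval $W'$ vanishes only at $0$, and $(\log Y)'=-2W'/W+O(\delta^2)$ changes sign. The point where the velocity vanishes must therefore be $\sigma=0$, and so $Z'(0)=0$. By the identity theorem, $Z'(0)=0$ for all $k\in\Omega_1$. The two solutions consequently agree on $\Omega_1\cap\Omega_2$.

\emph{Step 2: expansion at $-\infty$.}
Consider odd power series
\[
\mathcal Y_k(x)=\big(x+W_3x^3+W_5x^5+\cdots,\ Z_3x^3+Z_5x^5+\cdots\big)
\]
such that $\mathcal Y_k(be^\sigma)$ solves Eq.~\eqref{eq:scaled}. The quantities $(n^2-1)W_n$ and $(n^2-k^2)Z_n$ are polynomials in $\delta^2$ and the earlier coefficients. In particular,
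\begin{equation}
(9-k^2)Z_3=-2\mu_3 .
\label{eq:res}
\end{equation}
If $k^2\notin\{1,9,25,\dots\}$, the series is uniquely determined. Its divisors are bounded away from zero, so Cauchy's method of majorants shows that it converges near $x=0$, locally uniformly in $k$.

For $k\in\Omega_1$, the solution of Step~1 equals $\mathcal Y_k(be^\sigma)$ near $-\infty$, with $b=\lim e^{-\sigma}W$. Indeed, both satisfy Eq.~\eqref{eq:volterra} and
\[
W=be^\sigma-\int_{-\infty}^\sigma\sinh(\sigma-\sigma')N_W\,d\sigma',
\]
and these equations define a contraction near $-\infty$. The last formula holds on $\Omega_2$ too, and shows that $b$ is holomorphic in $k$. By the identity theorem, the solution on $\Omega_2$ also equals $\mathcal Y_k(be^\sigma)$ near $-\infty$, whenever $k$ is not an odd integer.

\emph{Step 3: a cooperative system.}
For real $k\ge3$ we have $\delta^2=-\kappa^2$ with $\kappa>0$, and $Q^2=M+\kappa^2$. In the variables $u=\kappa(Z-c_2W)$ and $v=\kappa(c_1W-Z)$, the system reads
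\begin{equation}
-\kappa^2u''+Q^2u=\frac{m_1(u+v)}{(1-v^2)^2},\qquad
-\kappa^2v''+Q^2v=\frac{m_2(u+v)}{(1-u^2)^2}.
\label{eq:coop}
\end{equation}
Call a nonzero solution on $(-\infty,0]$ \emph{admissible} if
\begin{itemize}
\item $0\le u,v<1$, $\ u',v'\ge0$, and $u'(0)=v'(0)=0$;
\item near $-\infty$ it is a convergent series in odd powers of $e^\sigma$.
\end{itemize}
Since $W''=W(1+O(e^{2\sigma}))$, such a series starts with $(W,Z)\sim(be^\sigma,0)$, where $b>0$. Differentiating Eq.~\eqref{eq:coop} gives $-\kappa^2(u')''+Q^2u'\ge0$, and likewise for $v'$. The strong maximum principle and Hopf's lemma imply
\begin{equation}
u',v'>0\ \text{ on }(-\infty,0),\qquad u''(0),v''(0)<0 .
\label{eq:strict}
\end{equation}

Let $\mathcal K\subset[3,\infty)$ be the set of $k$ having an admissible solution. It contains every large $k$ other than the odd integers. To see this, take the real solution on $\Omega_2$. The function $Z'$ solves $(Z')''-k^2Z'=-N_Z'$ with $Z'(0)=0$, so the Dirichlet Green function gives $Z',Z''=O(e^\sigma/k)$. Thus $(W,Z)$ and its first two derivatives differ from those of $(W_0,0)$ by $O(e^\sigma/k)$. This gives the required inequalities, and Step~2 gives the series.

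\emph{Step 4: continuation to the resonance.}
We claim that every accumulation point $k_*$ of $\mathcal K$ is different from $3$ and is an interior point of $\mathcal K$. The accumulation points then form a nonempty, open and closed subset of $[3,\infty)$ that omits $3$. This is impossible, so the claim finishes the proof.

Take admissible solutions with $k_l\to k_*$, $k_l\ne k_*$. They have zero energy. By Eq.~\eqref{eq:energy}, at $\sigma=0$ they satisfy
\begin{equation}
\frac{m_1}{1-v^2}+\frac{m_2}{1-u^2}=Q^2 .
\label{eq:zv}
\end{equation}
This keeps $u(0)$ and $v(0)$ away from $1$. Since $Q^2>M$, it also keeps the pair away from $(0,0)$. A subsequence therefore converges on compact intervals to a nonzero, nonnegative, nondecreasing solution with zero energy.

This limit tends to an equilibrium as $\sigma\to-\infty$. A nonzero equilibrium of zero energy would satisfy Eq.~\eqref{eq:zv}. Adding the two equations~\eqref{eq:coop} shows that it would also satisfy Eq.~\eqref{eq:zv} with both denominators squared. These conditions are incompatible, so the limit tends to zero.

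By monotonicity, for large $l$ the solutions are uniformly as small as we wish on a common half-line $\sigma\le\sigma_1$. By Eq.~\eqref{eq:coop}, so are their derivatives. The flow in imaginary time extends them, with a uniform bound, to $\re\sigma\le\sigma_1$, $|\im\sigma|\le\pi$. The extensions agree with the series. They thus define uniformly bounded odd holomorphic functions of $x=e^\sigma$ on the disc $|x|<e^{\sigma_1}$. By Montel's theorem, the limit solution is admissible and the Taylor coefficients converge. In particular, the leading coefficients $b_l$ tend to some $b_*>0$, and each coefficient of $\mathcal Y_{k_l}$ stays bounded.

If $k_*=3$, this contradicts Eq.~\eqref{eq:res}, because $\mu_3\neq0$. If $k_*$ is a larger odd integer $n$, the boundedness of $Z_n$ shows that its possible pole at $k=n$ is removable. All the coefficients are then holomorphic at $k_*$. The maximum principle on a small circle about $k_*$ gives uniform convergence of the series inside that circle. In every case, therefore, $\mathcal Y_k$ is holomorphic in $k$ near $k_*$, and the limit solution is $\mathcal Y_{k_*}(b_*e^\sigma)$ near $-\infty$.

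For $k$ near $k_*$, continue $\mathcal Y_k(b_*e^\sigma)$ as a solution to slightly beyond $\sigma=0$. By Eq.~\eqref{eq:strict}, $W'$ has a simple zero $\sigma(k)$ near $0$, which is analytic in $k$. At $k=k_l$ this solution is a small translate of an admissible one, so $Z'(\sigma(k_l))=0$. Hence $Z'(\sigma(k))\equiv0$. For real $k$ near $k_*$, the derivatives $u'$ and $v'$ remain positive before $\sigma(k)$. This follows from the leading term near $-\infty$, and from Eq.~\eqref{eq:strict} and continuity elsewhere. After translation by $\sigma(k)$ the solution is admissible, which proves the claim.
\end{proof}

\section{Stable bound orbits and chaos}
\label{sec:4}

\begin{theorem}\label{thm:main}
Assume one of the following:
\begin{itemize}
\item[(A)] $m_1=m_2$ and $0<Q^2<M$;
\item[(B)] $m_1>m_2$, $m_1<Q^2<M$, and $Q$ is not in the discrete set $\mathcal E$ of Proposition~\ref{prop:unequal}.
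\end{itemize}
Then there are $\eps_0,C>0$ such that, for every $0<\eps<\eps_0$, the level $H=-\eps$ contains a compact, collision-free, uniformly hyperbolic invariant set $\Lambda_\eps$. It consists of the orbits through a set on which $T_\eps^2$ is conjugate to the full shift on $N^2$ symbols, where $N\ge C^{-1}\log(1/\eps)$. The topological entropy of the flow on $\Lambda_\eps$ and the Hausdorff dimension of $\Lambda_\eps$ satisfy
\begin{equation}
h_{\rm top}\ge\frac{\eps\log\log(1/\eps)}{C},\qquad
\dim_H\Lambda_\eps\ge3-\frac{C}{\log\log(1/\eps)} .
\label{eq:bounds}
\end{equation}
If $Q^2>m_1$ and $O$ is any open set of phase space that meets $\{H=0\}$, then $\Lambda_\eps$ can be chosen to meet $O$, with $\eps_0$ and $C$ depending on $O$.
\end{theorem}

\begin{proof}
Put $\lambda=\log(1/\eps)$. Below, $c$ and $C$ are positive constants independent of $\eps$.

\emph{Coding.}
By Propositions~\ref{prop:equal} and~\ref{prop:unequal}, there is $\zeta_0\in\mathcal D$ with $\zeta_0\neq0$, $S(\zeta_0)\ne0$ and $\partial_\psi F(\zeta_0)\ne0$. Put $\zeta_1=JS(\zeta_0)$. By Eq.~\eqref{eq:rev}, $S(\zeta_1)=J\zeta_0$ and $\partial_\psi F(\zeta_1)\neq0$. So $S$ sends the value of $L$ at $\zeta_0$ to its value at $\zeta_1$, and conversely.

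Choose small closed discs $U_0,U_1$ about these points on which $\partial_\psi F\ne0$, and apply Lemma~\ref{lem:return} with $K=U_0\cup U_1$. From now on the indices of $U_n,I_n,A_n,B_n,\mathcal J_n$ are read modulo $2$. The implicit function theorem gives fixed closed intervals $I_n$ about $L(\zeta_n)$, and functions $A_n,B_n$ on $I_n\times I_{n+1}$, such that
\[
(L,A_n(L,L'))\in U_n,\qquad S_\eps(L,A_n(L,L'))=(L',B_n(L,L')).
\]
These functions are bounded in $C^1$ uniformly for small $\eps$. By Eq.~\eqref{eq:return}, a sequence $L_n\in I_n$, $n\in\mathbb Z$, defines an orbit of $T_\eps$ whenever
\begin{equation}
\Theta(L_n)=2\pi l_n+A_n(L_n,L_{n+1})-B_{n-1}(L_{n-1},L_n),\qquad l_n\in\mathbb Z .
\label{eq:AI}
\end{equation}
Since $d\omega/dL=M/\delta^3>0$, we have $c\lambda\le d\Theta/dL\le C\lambda$ on $I_0\cup I_1$.

Fix $D>1$ larger than $\sup|A_n|+\sup|B_{n-1}|$ for all $n$ and all small $\eps$. Choose sets $\mathcal J_0,\mathcal J_1$ of $N\ge c\lambda$ integers each, spaced at least $D$ apart, such that $2\pi\mathcal J_n$ lies in the image under $\Theta$ of the middle third of $I_n$.

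Take any sequence $l_n\in\mathcal J_n$. Applying $\Theta^{-1}$ to the right-hand side of Eq.~\eqref{eq:AI} defines a map of $\prod_nI_n$ into itself. It is a contraction in the supremum norm, with constant $O(1/\lambda)$. Hence Eq.~\eqref{eq:AI} has a unique solution, which depends continuously on $(l_n)$ in the product topology. If two label sequences differ at $n$, then
\begin{equation}
|L_n-\widetilde L_n|\ge c/\lambda .
\label{eq:sep}
\end{equation}
Let $K_\eps$ be the set of the points at $n=0$ of these orbits. It is compact, and $T_\eps^2$ acts on it as the full shift on $N^2$ symbols. Let $\Lambda_\eps$ be the union of the flow lines through $K_\eps$. The entropy of $T_\eps$ on $K_\eps\cup T_\eps K_\eps$ is at least $\log N$, and the return time is $O(1/\eps)$. This gives the first bound in Eq.~\eqref{eq:bounds}.

\emph{Hyperbolicity.}
The derivative of $T_\eps$ has the form
\[
dL'=O(1)\,dL+(\partial_\psi F+o(1))\,d\psi,\qquad
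d\psi'=\frac{d\Theta}{dL}(L')\,dL'+O(|dL|+|d\psi|).
\]
Fix a small $\eta>0$. On the cone $|dL|\le\eta|d\psi|$ we have $c|d\psi|\le|dL'|\le C|d\psi|$, and hence $|d\psi'|\ge c\lambda|d\psi|$. The cone is thus mapped strictly into itself and expanded. Since $T_\eps$ preserves area, the cone criterion gives uniform hyperbolicity.

\emph{Dimension.}
A step of $T_\eps$ or $T_\eps^{-1}$ multiplies the distance between two of our orbits by at most $C\lambda$. By Eq.~\eqref{eq:sep}, two points of $K_\eps$ within distance $(C\lambda)^{-m-2}$ have the same labels for $|n|\le m$. Give $K_\eps$ the uniform Bernoulli measure. Every set of diameter $(C\lambda)^{-m-2}$ then has measure at most $N^{-2m-1}$. The mass distribution principle yields
\[
\dim_HK_\eps\ge\frac{2\log N}{\log(C\lambda)}\ge2-\frac{C}{\log\lambda}.
\]
The flow direction adds $1$ to the dimension.

\emph{Location.}
Let $Q^2>m_1$. By Lemma~\ref{lem:escape}, the incoming limits of the zero-energy orbits through $O$ form a nonempty open subset of $\D=\mathcal D$. The admissible choices of $\zeta_0$ are dense in $\D$, so we may take $\zeta_0$ in this subset. Choose $U_0$ small. By the convergence shown in the proof of Lemma~\ref{lem:return}, all orbits of energy $-\eps$ starting in $U_0$ pass through $O$ when $\eps$ is small.
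\end{proof}

\begin{corollary}
Under (A) or (B), and for all small $\eps$, every real-analytic first integral on the component of $\{H=-\eps\}$ containing $\Lambda_\eps$ is constant. For all $m_1,m_2>0$, every real-analytic first integral of the problem in $\mathbb E^4$ that is invariant under rotations about the axis is functionally dependent on $H$ and $Q^2$.
\end{corollary}

\begin{proof}
The function $H$ is rational and has finitely many critical values. So the level is an analytic three-manifold for small $\eps$. An integral $\mathcal I$ is constant on $\Lambda_\eps$, which contains a dense orbit. A level set of a nonconstant analytic function on a connected three-manifold has Hausdorff dimension at most $2$. Since $\dim_H\Lambda_\eps>2$, the first statement follows.

For the second, fix $Q$ in the compact range, outside $\mathcal E$ if $m_1>m_2$. Let $O$ be a small coordinate box about a regular point of $\{H=0\}$, with $H$ as one coordinate. By Theorem~\ref{thm:main} and the first statement, $\mathcal I$ is constant on $O\cap\{H=-\eps\}$ for all small $\eps$. By analyticity, $d\mathcal I\wedge dH=0$ on the whole reduced phase space. This holds for a dense set of $Q$ in an interval. Hence $d\mathcal I\wedge dH\wedge dQ^2$ vanishes identically.
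\end{proof}

\section{Summary and discussions}
\label{sec:5}

We have proved that the generalized Euler problem has chaotic stable bound orbits for every mass ratio. They form horseshoes at all small negative energies. The dimension of the horseshoes tends to that of the energy level, and in the compact range they come arbitrarily close to every zero-energy orbit. For equal masses the upper limit $Q^2<M$ is sharp, since no bound orbit exists beyond it.

The chaos has a simple origin. Far from the pair, the total angular momentum is almost conserved, and its conjugate angle advances by $\Theta(L)\simeq\omega(L)\log(1/\eps)$. A close encounter then changes $L$ by an amount that depends on this angle. For equal masses, Eq.~\eqref{eq:beta} measures the strength of the encounter. It decreases exponentially as $Q^2\to M$, when the central orbit stays far from the sources. This agrees with the observation in Ref.~\cite{Igata} that the chaos grows as the orbits approach the sources.

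Several questions remain. Our $\eps_0$ is not explicit, so the theorem does not certify the particular energy $E=-0.025$ used in Ref.~\cite{Igata}. We have not shown that the chaotic orbits fill a set of positive volume. For unequal masses we have not treated $Q^2\le m_1$, and we do not know whether $\mathcal E$ is empty. A value in $\mathcal E$ would not imply integrability, since $S$ can be nondegenerate with $S(0)=0$, as it is for equal masses.

\end{document}
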